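\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\bf REGGEIZED QUARK VERTICES IN QCD\\ BEYOND THE NEXT-TO-LEADING ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The helicity conserving vertex of the gluon-quark transition on the
Reggeized quark is obtained at two loops in massless QCD. At this order the
vertex has to be separated from the Regge cut formed by the Reggeized quark
and two Reggeized gluons. The cut is calculated at two and three loops for
any space-time dimension and any number of colours, and is subtracted from
the known two-loop amplitude. The calculation starts from the one-loop
vertex with the Reggeized quark and an arbitrary number of Reggeized gluons,
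which is derived here. This vertex also gives the helicity conserving
two-loop amplitude of negative signature in all colour channels.
\end{abstract}

\section{Introduction}

The Reggeization of the quark was found in Ref.~\cite{FS} in the leading
logarithmic approximation, where it was later proved to all
orders~\cite{BF}. It expresses the amplitudes with quark quantum numbers and
positive signature in the $t$-channel through the quark trajectory and the
Reggeon-particle vertices. A direct method for the one-loop vertices was
proposed in Ref.~\cite{FF}, where the gluon-quark vertex was obtained for
massless quarks. The quark mass was included in Ref.~\cite{KLPV}, and the
effective action was applied at the same order in Ref.~\cite{NS}.

The two-loop trajectory was extracted in Ref.~\cite{BDFG} from the
quark-gluon amplitude of Ref.~\cite{AGOT}. Ref.~\cite{BDFG} also lists, for
the colour triplet, the two terms of this amplitude which belong to the
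next-to-next-to-leading logarithmic approximation (NNLLA), one for each
signature. Both were left without interpretation, because Regge cuts are
expected to contribute to them. To our knowledge, the vertex has been known
only at one loop since then.

For gluon exchange the corresponding problem has been solved. The pole form
fails in the NNLLA~\cite{DG}, as is required by infrared factorization for
any exchange~\cite{DDGMW}. The three-Reggeon cut responsible for this was
calculated from Feynman diagrams~\cite{FL} and from the evolution of Wilson
lines~\cite{B,CH,CGV}, and its separation from the pole was studied in
Ref.~\cite{FGMMV}. Recently the Wilson line description was extended to
quark exchange~\cite{ABFF}. In these papers operators for the Reggeized
quark were constructed, their nonlinear one-loop evolution was derived, and
the one-loop trajectory was recovered.

In this paper we carry quark exchange to the NNLLA. We use the division into
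fragmentation and central regions of Ref.~\cite{FF}, operators of the kind
introduced in Ref.~\cite{ABFF}, and the treatment of multi-Reggeon states of
Refs.~\cite{CH,CGV}. Like these papers, we take the factorization of
amplitudes in rapidity as given. Section 2 contains the method. Its main
formula, Eq.~(\ref{main}), is the one-loop vertex for any number of
Reggeons. In Subsection 3.1 it is compared with Ref.~\cite{FF}. In
Subsection 3.2 we find the two-loop amplitude of negative signature,
Eq.~(\ref{neg}), and in Subsection 3.3 the three-Reggeon cut,
Eq.~(\ref{cut}). The two-loop vertex, Eq.~(\ref{two}), is obtained in
Subsection 3.4. The results and their limits are discussed in Section 4.

\section{Method of calculation}
\subsection{Reggeon fields}

Let a gluon of colour $a$, moving along the light-cone vector $p_1$, turn
into a quark, and let a quark moving along $p_2$ turn into a gluon of colour
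$b$. The quarks are massless, the coupling $g$ is bare, $D=4+2\ep$ and
$d=D-2$. The limit $s\to\infty$ is taken at fixed $\ep>0$. Transverse
vectors are Euclidean, so that $t=-q^2$, and the transverse Dirac matrices
obey $\{\sigma^i,\sigma^j\}=2\delta^{ij}$. We put $\bar z=1-z$ and
\begin{equation}
\lambda=\frac1{2N},\quad C=C_F=\frac N2-\lambda,\quad
w(k)=-\frac2\ep\,\bar g^2(k),\quad
\bar g^2(k)=\frac{g^2\Gamma(1-\ep)\Gamma^2(1+\ep)}
{(4\pi)^{2+\ep}\Gamma(1+2\ep)}(k^2)^\ep .
\end{equation}
An omitted argument means $k=q$. The one-loop gluon and quark trajectories
are $Nw$ and $\delta^{(1)}=Cw$.

We divide amplitudes by the spin and kinematical factor of the Born
amplitude and expand them in the colour tensors
\begin{equation}
e_1=t^at^b,\qquad e_2=\delta^{ab},\qquad e_3=t^bt^a .
\end{equation}
The Born amplitude is $e_1$. The projection on the $t$-channel triplet
replaces $e_1,e_2,e_3$ by $1$, $1/C$, $-\lambda/C$. The amplitudes
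$\cA^\pm$ of definite signature are the half-sum and the half-difference of
the amplitudes of our process and of $\bar QQ\to GG$. In each order $\cA^+$
and $\cA^-/i$ are real polynomials in $L=\ln(s/q^2)-i\pi/2$.

With the spin factors restored, the Regge pole has the form~\cite{FS,FF}
\begin{gather}
\cA^{\rm pole}=\Gamma_{QG}\,\frac{-1}{\not\!q_\perp}\,\frac12
\Big[\Big(\frac{-s}{-t}\Big)^{\delta}+\Big(\frac{s}{-t}\Big)^{\delta}\Big]
\Gamma_{GQ},\label{pole}\\
\Gamma_{QG}=-g\bar u\,t^a\Big[\not\!e\,(1+\delta_e)
+\frac{(eq)\not\!q_\perp}{q_\perp^2}\,\delta_q\Big].\nonumber
\end{gather}
The helicity conserving part of a vertex is its projection on the Born spin
structure. For $\Gamma_{QG}$ it is $1+\delta_+$, with
\begin{equation}
\delta_+=\delta_e+\frac{\delta_q}{2(1+\ep)} .
\end{equation}

We treat the partons carrying a fraction of $p_1$ larger than $\beta_0\ll1$
in light-front perturbation theory, in the gauge $Ap_2=0$. The remaining
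fields form a shock wave~\cite{B}, which contains a gluon field and a quark
field $\Psi$. The partons cross it at fixed transverse positions and
longitudinal momenta. At the leading power one of them changes its type by
absorbing $\Psi$, and the others acquire Wilson lines. Let
$V(\tau',\tau)$ be the fundamental Wilson line along the path of a parton,
and put
\begin{equation}
V=V(\infty,-\infty)=e^X,\quad X=igW^ct^c,\quad
\theta_-=\int d\tau\,V^\dagger(\tau,-\infty)\Psi(\tau),\quad
\theta_+=V\theta_- .
\end{equation}
The adjoint line $U$ satisfies $U^{ba}t^b=Vt^aV^\dagger$. Therefore the
transitions $G\to Q$ and $\bar Q\to G$ of a parton with momentum fraction
$z$ have the amplitudes $z^{-1/2}\sigma^kQ^a$ and
$z^{-1/2}\sigma^k\tilde Q^a$, where $k$ is the gluon polarization index and
\begin{equation}
Q^a=Vt^a\theta_-=e^Xt^ae^{-X/2}\chi,\quad
\tilde Q^a=V^\dagger t^a\theta_+=e^{-X}t^ae^{X/2}\chi,\quad
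\chi=V^{1/2}\theta_- .
\label{Q}
\end{equation}
Crossing acts as $X\to-X$ at fixed $\chi$. We take $W$ as the field of the
Reggeized gluon~\cite{CH} and $\chi$ as that of the Reggeized quark. The
coefficients of the expansion of a transition amplitude in $X$ are its
multi-Reggeon vertices.

The other transition is described in the same way, with a cut-off
$\alpha_0$. Its Born amplitude is $\bar Q^b=\bar\chi e^{-X'/2}t^be^{X'}$. In
the lowest order the two sides are joined by the contractions
\begin{equation}
X\otimes X'\to-\frac{ig^2}{l^2}\,t^c\otimes t^c,\qquad
\chi\bar\chi\to\frac{\sigma l}{l^2},
\label{contr}
\end{equation}
where $l$ is the transverse momentum of the Reggeon.

\subsection{One-loop vertex with any number of Reggeons}

Loops which do not cross the shock wave are scaleless and vanish. The
one-loop correction is thus the overlap of the two-parton components of the
initial gluon and of the final quark. Let the first daughter have the
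fraction $z$ and the relative transverse momentum $\kappa$. With the measure
$dz\,d^d\kappa/(4\pi(2\pi)^d)$, the standard wave functions~\cite{LB} are
$g/\kappa^2$ times
\begin{align}
G^{ak}\to G^{ci}G^{bj}:&\quad T^c_{ba}\,2\sqrt{z\bar z}\,
\big[\kappa^i\delta^{jk}/z+\kappa^j\delta^{ik}/\bar z
-\kappa^k\delta^{ij}\big],\nonumber\\
G^{ak}\to Q\bar Q:&\quad t^a\big[z\sigma^k(\sigma\kappa)
-\bar z(\sigma\kappa)\sigma^k\big],\label{wf}\\
Q\to G^{ci}Q:&\quad t^cz^{-1/2}\big[2\bar z\kappa^i
+z(\sigma\kappa)\sigma^i\big],\nonumber
\end{align}
with $T^c_{ba}=-if^{cba}$.

We call the parton which keeps its type the spectator. Let $z$ be its
fraction and $l$ the momentum transferred to it. The relative momentum after
the shock wave is $\kappa'=\kappa+\Delta$, where $\Delta=l-zq$. The
spectator is either a gluon of the pair $GG$ or the quark of the pair
$Q\bar Q$. In the first case the choice of the spectator cancels the
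symmetry factor $1/2$. In the second case the annihilation of the antiquark
brings a minus sign. The numerators of the two overlaps are
\begin{align}
N_1&=\frac{2}{z\bar z}\big[2\bar z\kappa'^i+z\sigma^i(\sigma\kappa')\big]
\big[\bar z\kappa^i\sigma^k+z(\sigma\kappa)\delta^{ik}
-z\bar z\kappa^k\sigma^i\big],\nonumber\\
N_2&=\frac1{\bar z}\big[2z\kappa'^i+\bar z\sigma^i(\sigma\kappa')\big]
\big[z\sigma^k(\sigma\kappa)-\bar z(\sigma\kappa)\sigma^k\big]\sigma^i .
\end{align}
One Feynman parameter gives, with $n=\Delta/|\Delta|$,
\begin{equation}
\frac{g^2}{4\pi}\int\frac{d^d\kappa}{(2\pi)^d}
\frac{\kappa'^i\kappa^j}{\kappa'^2\kappa^2}
=w(\Delta)\,\frac{\delta^{ij}+2\ep\,n^in^j}{4(1+2\ep)} .
\end{equation}
This tensor is symmetric, so $\kappa$ and $\kappa'$ can be interchanged in
the numerators. Using $\sigma^i\sigma^k\sigma^i=-2\ep\sigma^k$ we get
\begin{align*}
N_1&\to2(\kappa\kappa')(2\bar z/z+1/\bar z)\sigma^k
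+4(1+\ep)z\kappa^k(\sigma\kappa'),\\
N_2&\to2(\kappa\kappa')(z/\bar z+\ep)\sigma^k
-4(1+\ep)z\kappa^k(\sigma\kappa').
\end{align*}

Let the spectator cross the shock wave at the point $y$ and the other parton
at the point $x$. The colour factors follow from Eqs.~(\ref{Q}), (\ref{wf})
and the identity $t^cMt^c=\frac12\tr M-\lambda M$:
\begin{align}
O_1^a&=t^eU_y^{ec}Q_x^bT^c_{ba}
=\tfrac12\big[\tr(V_y^\dagger V_x)V_yt^a
-\tr(t^aV_y^\dagger V_x)V_y\big]\theta_-(x),\nonumber\\
O_2^a&=t^cV_yt^a\tilde Q_x^c
=\big[\tfrac12\tr(t^aV_x^\dagger V_y)V_x-\lambda V_yt^a\big]\theta_-(x).
\label{O}
\end{align}
We denote by $O_i^a(l,q-l)$ their Fourier transforms in $y$ and $x$. The
one-loop amplitude of the transition is then
\begin{equation}
\Gamma^{ak}=\sigma^kQ^a(q)+\int\frac{d^dl}{(2\pi)^d}
\Big[\Phi_1^k(l)\,O_1^a(l,q-l)+\Phi_2^k(l)\,O_2^a(l,q-l)\Big],
\label{main}
\end{equation}
where
\begin{align}
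\Phi_1^k(l)&=\int_{\beta_0}^{1-\beta_0}\!dz\,w(l-zq)
\Big[\Big(\frac{2\bar z}{z}+\frac1{\bar z}\Big)\sigma^k+zS^k\Big],\nonumber\\
\Phi_2^k(l)&=\int_{\beta_0}^{1-\beta_0}\!dz\,w(l-zq)
\Big[\Big(\frac z{\bar z}+\ep\Big)\sigma^k-zS^k\Big],\label{Phi}\\
S^k&=\frac{1+\ep}{1+2\ep}\big[\sigma^k+2\ep\,n^k(\sigma n)\big].\nonumber
\end{align}
Eq.~(\ref{main}) is exact in $\ep$ and in $X$. Hence all the one-loop
vertices are expressed through the same two functions, whose argument is the
total momentum of the Reggeized gluons absorbed by the spectator. Since
$\sigma^kS^k=d$, the helicity conserving part is obtained by putting
$\sigma^k\to1$ and $S^k\to1$.

\subsection{Three-Reggeon exchange}

The coefficient of $\ln(1/\beta_0)$ in Eq.~(\ref{main}) defines the
evolution operator $K$:
\begin{equation}
KQ^a=\big\{2w_yO_1^a+w_x(O_1^a+O_2^a)\big\}_{y=x}.
\label{KQ}
\end{equation}
Here $w_x$ and $w_y$ multiply a term by $w$ of the total momentum of the
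fields at $x$ or at $y$, and $w(0)=0$. An evolution equation of this kind
was derived by the background field method in Ref.~\cite{ABFF}.

We also need $K\chi$. The logarithm comes from a slow parton crossing the
shock wave. A slow gluon couples to the total colour charge of the fast
partons, and a slow quark only to the parton which changes its type. So
Eq.~(\ref{KQ}) extends to any number of fast partons at one point, that is,
to any local operator $f=F_+(V)\theta_+=F_-(V)\theta_-$:
\begin{equation}
Kf=2[wU^{ec}]\,J_L^eJ_R^cf-(J_R^cF_+)[wQ^c]+(J_L^cF_-)[w\tilde Q^c].
\label{Kf}
\end{equation}
The charges act as $J_L^cV=t^cV$, $J_R^cV=Vt^c$,
$J_L^c\theta_-=J_R^c\theta_+=0$, and $w$ acts inside the square brackets
only. For $f=Q^a$ this is Eq.~(\ref{KQ}).

For $f=\chi$ we have $F_\mp=e^{\pm X/2}$. Differentiation of the exponential
gives
\begin{gather*}
J_{L,R}^c\,\chi=\big(\pm\tfrac12t^c-\tfrac18[X,t^c]+O(X^3)\big)\chi,\\
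J_L^eJ_R^c\chi=\big(-\tfrac18\{t^c,t^e\}
+\tfrac1{16}([X,t^e]t^c-[X,t^c]t^e)+O(X^2)\big)\chi .
\end{gather*}
Let $Z$ stand for the field $X$ inside the square brackets, and let $\chi_Z$
and $\chi_X$ be the field $\chi$ inside and outside them. To second order,
the first term of Eq.~(\ref{Kf}) is $\frac14w[Z-X,t^c][Z,t^c]\chi_X$. The
other two sum to the part of
$w\,(t^c-\frac14[X,t^c])e^{X/2}e^{-Z}t^ce^{Z/2}\chi_Z$ which is even in the
gluon fields. Summing over $c$ we find $K\chi=Cw\chi+(K\chi)_3+\dots$, with
\begin{align}
(K\chi)_3=w\Big\{&-\tfrac18\big[N(Z-X)Z+\tr\,(Z-X)Z\big]\chi_X
+\big[\tfrac18\tr\,(X-Z)(X-2Z)\nonumber\\
&+\tfrac N{16}(Z-X)Z-\tfrac\lambda8(X^2-2XZ+Z^2)\big]\chi_Z\Big\}.
\label{Kchi}
\end{align}

Let $A_n$ and $B_n$ be the terms with $n$ Reggeons in $A=Q^a$ and
$B=\bar Q^b$. The amplitude is the contraction of $e^{LK}A$ with $B$, and
odd $n$ give the positive signature. Each pair of additional Reggeized
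gluons costs $g^4$ and no logarithm, so only $n=1$ and $n=3$ are needed in
the NNLLA.

We now follow Ref.~\cite{CGV}. The contraction of one Reggeon with three
starts at order $g^2$. It is removed by adding a multiple of $\chi$ to the
three-Reggeon operators, which among the one-Reggeon quantities changes only
the two-loop vertex and the three-loop trajectory. The amplitude cannot
depend on which side is evolved, so the transition $3\to1$ is then the
transpose of the transition $1\to3$. The terms with one Reggeon at all
rapidities factorize and have the form (\ref{pole}). Through three loops the
NNLLA amplitude is therefore
\begin{equation}
\cA^+=\cA^{\rm pole}+\langle A_3B_3\rangle
+L\big[\langle(KA)_3B_3\rangle+\langle A_3(KB_1)_3\rangle\big],
\label{rule}
\end{equation}
where the brackets denote the contractions (\ref{contr}).

A process independent multiple of the Born amplitude can still be moved
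between the two parts of Eq.~(\ref{rule}). At two loops this rescales all
vertices by one factor, and at three loops it shifts the trajectory. We fix
this freedom by requiring that the cut vanish when both gluons are replaced
by photons. It will be seen that the cut is then non-planar, as in the
scheme of Ref.~\cite{FGMMV} for gluon exchange.

\section{Calculation of the Vertices}
\subsection{One-Reggeon vertex at one loop}

At $X=0$ the correction in Eq.~(\ref{main}) is
$t^a[\frac N2\Phi_1^k(0)-\lambda\Phi_2^k(0)]\chi$, and
$w(l-zq)=z^{2\ep}w$. With $\Lambda=-\ln\beta_0+\psi(1)-\psi(1+2\ep)$, the
integrals give the contributions of the fragmentation region:
\begin{equation}
\delta_e^{\rm fr}=w\Big[C\Lambda+\frac N{2\ep}
-\frac{N\ep+C(3-2\ep)}{2(1+2\ep)}\Big],\qquad
\delta_q=w\Big(N+\frac1N\Big)\frac{\ep}{2(1+2\ep)} .
\end{equation}
This $\delta_q$ coincides with that of Ref.~\cite{FF}. The result of
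Ref.~\cite{FF} for $\delta_e$ can be written as
\begin{gather}
\delta_e=\delta_e^{\rm fr}
+Cw\Big[\ln\beta_0+\phi+\frac{3-\ep}{4(1+2\ep)}\Big],\label{normq}\\
2\phi=\frac1\ep-\psi(1)+\psi(1-\ep)-2\psi(1+\ep)+2\psi(1+2\ep).\nonumber
\end{gather}
The added term is proportional to $C$ and is the normalization of the
Reggeon field. Its part $\ln\beta_0+\phi$ is the central region contribution
of Ref.~\cite{FF}. The helicity conserving one-loop correction is
\begin{align}
\delta_+^{(1)}=\frac w2\Big\{&C\Big[\frac1\ep+\psi(1)+\psi(1-\ep)
-2\psi(1+\ep)-\frac{3(1-\ep)}{2(1+2\ep)}
-\frac{\ep}{(1+\ep)(1+2\ep)}\Big]\nonumber\\
&+N\Big[\frac1\ep-\frac{\ep^2}{(1+\ep)(1+2\ep)}\Big]\Big\}.
\label{one}
\end{align}

We shall need the normalization of the Reggeized gluon too. For the
transition $Q\to Q$ the last wave function in Eq.~(\ref{wf}) gives
\[
\delta_Q^{\rm fr}=w\int_{\beta_0}^1dz\,
\Big[\frac N2\bar z^{2\ep}-\lambda z^{2\ep}\Big]
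\Big[\frac2z-2+(1+\ep)z\Big].
\]
The complete correction $\delta_Q$ of Ref.~\cite{FF} is
\begin{equation}
\delta_Q=\delta_Q^{\rm fr}+w\big[N(\ln\beta_0+\phi)+b\big],\qquad
b=\frac{N(11+7\ep)-2n_f(1+\ep)}{4(1+2\ep)(3+2\ep)} .
\label{normg}
\end{equation}

\subsection{Two-Reggeon vertex and the negative signature amplitude}

The Born coefficient of $igW^c(l)\chi(q-l)$ is
$A_2^c=t^ct^a-\frac12t^at^c$. We introduce two colour operators in the
$t$-channel. The first, $T$, is the Casimir operator minus $C$. The second
is $PM^c=M^et^ct^e-\lambda M^c$. For the representations which are $3$,
$\bar6$ and $15$ at $N=3$ their eigenvalues are
\begin{equation}
T=0,\ N-1,\ N+1;\qquad P=-\frac1N,\ -\frac{N+1}{2N},\ \frac{N-1}{2N}.
\end{equation}
We have $\frac12TA_2^c=\frac N2t^ct^a+\frac14\delta^{ac}$ and
$PA_2^c=\frac14\delta^{ac}-\lambda t^ct^a$. The expansion of Eq.~(\ref{O})
to first order then gives the one-loop two-Reggeon vertex
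\begin{equation}
\Big\{\sigma^k+\tfrac N2\Phi_1^k(0)-\lambda\Phi_2^k(0)
+\tfrac12\big[\Phi_1^k(l)-\Phi_1^k(0)\big]T
+\big[\Phi_2^k(l)-\Phi_2^k(0)\big]P\Big\}A_2^c .
\label{A2}
\end{equation}
In the rest of this Subsection we keep the helicity conserving part.

The basic transverse integral is
\begin{gather}
g^2\!\int\!\frac{d^dl}{(2\pi)^d}\,
\frac{(q-l)^i}{((q-l)^2)^{1-m\ep}(l^2)^{1-n\ep}}
=-2\pi w\,\frac{q^i}{(q^2)^{1-(m+n)\ep}}\,\frac{r_{mn}}{n+1},\label{bub}\\
r_{mn}=\frac{s_ms_ns_1}{s_0^2\,s_{m+n+1}},\qquad
s_m=\frac{\Gamma(1+(m+1)\ep)}{\Gamma(1-m\ep)} .\nonumber
\end{gather}
Without the vectors in the numerators, $1/(n+1)$ is replaced by
$1/(m+1)+1/(n+1)$. We put
\begin{equation}
r_1=r_{10}=1+6\zeta_3\ep^3+O(\ep^4),\qquad
r_2=r_{20}=1+16\zeta_3\ep^3+O(\ep^4),
\end{equation}
and note that $r_{11}=r_1r_2$. With $B_2^c=t^bt^c-\frac12t^ct^b$, the
one-loop amplitude of negative signature is
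$2\pi iwA_2^cB_2^c=2\pi iw(Ce_1+e_2)/4$, in agreement with
Ref.~\cite{BDFG}. Below, $\langle\dots\rangle_l$ is the average with the
weight $q\cdot(q-l)/(l^2(q-l)^2)$ of this integral.

To average Eq.~(\ref{A2}) we need $J(z)=\langle w(l-zq)\rangle_l/w$. From
$2q\cdot(q-l)=q^2+(q-l)^2-l^2$ we obtain
\[
J=\frac\tau2+\frac{r_1}4\big(z^{4\ep}-\bar z^{4\ep}\big),\qquad
\tau(z)=-\frac{g^2}{2\pi w}\int\frac{d^dl}{(2\pi)^d}
\frac{q^2(\Delta^2/q^2)^\ep}{l^2(q-l)^2}.
\]
Differentiating $\tau$ and using
$\Delta^2=\bar zl^2+z(q-l)^2-z\bar zq^2$, we find
\[
z\bar z\,\tau'=\ep(1-2z)\tau
+\tfrac32\ep\,r_1\big(z^{4\ep}-\bar z^{4\ep}\big).
\]
At small $z$ the regions $l\sim q$ and $l\sim zq$ give the powers $z^0$ and
$z^{4\ep}$, which excludes the homogeneous solution $(z\bar z)^\ep$. Hence
$\tau=r_1[1+(z^{4\ep}+\bar z^{4\ep})/2-4\ep^2\ln z\ln\bar z]+O(\ep^3)$ and
\begin{equation}
J=r_1\Big[\frac{1+z^{4\ep}}2-2\ep^2\ln z\ln\bar z\Big]+O(\ep^3),
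\end{equation}
where the remainder vanishes as a power at both end points. Put
$\ell=-\ln\beta_0$. Up to $O(\ep^3)$, the integrals of $J-z^{2\ep}$ with the
weights $2/z$, $1/\bar z$, $1$ and $z$ are
\[
r_1\ell-\frac3{4\ep}-\frac52\zeta_3\ep^2,\qquad
(r_1-1)\ell+2\zeta_3\ep^2,\qquad 2\zeta_2\ep^2,\qquad
\Big(\zeta_2-\frac32\Big)\ep^2 .
\]
For $f_i=\langle\Phi_i(l)-\Phi_i(0)\rangle_l$ this yields
\begin{align}
f_1&=w\Big[(2r_1-1)\ell-\frac3{4\ep}
-\frac{\ep^2}2(\zeta_3+\pi^2+3)\Big],\nonumber\\
f_2&=w\Big[(r_1-1)\ell+\frac{\ep^2}2(4\zeta_3-\pi^2+3)\Big].
\label{f12}
\end{align}

The central region is conveniently included through $s$-channel unitarity,
as in the calculation of the gluon trajectory~\cite{FFQ}. The intermediate
states of a fragmentation region form a complete set. Their sum is therefore
Eq.~(\ref{main}) for a shock wave made of two successive layers, one
containing $\Psi$ and the other $X$. The two orders of the layers correspond
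to $\chi=e^{\pm X/2}\Psi$, so the impact factors are
\[
A_\pm^c=A_2^c\pm\tfrac12A_1t^c,\qquad B_\pm^c=B_2^c\pm\tfrac12t^cB_1,
\]
both in the Born approximation and at one loop. When the two Reggeons do not
interact, $A_\pm$ is joined to $B_\mp$.

The central region adds three terms. The first is the virtual correction $v$
to the two Reggeon propagators. According to Eqs.~(\ref{normq}) and
(\ref{normg}), it is the average of
\[
w(l)\Big[N\ln\frac{s\alpha_0\beta_0}{l^2}+2N\phi+2b\Big]
+Cw(q-l)\Big[\ln\frac{s\alpha_0\beta_0}{(q-l)^2}+2\phi
+\frac{3-\ep}{2(1+2\ep)}\Big].
\]
Differentiation of Eq.~(\ref{bub}) with respect to $m$ and $n$ gives
\begin{equation}
v=wr_1\Big\{\frac N2\Big[L_0+2\phi-\xi+\frac1{2\ep}\Big]+b
+C\Big[L_0+2\phi-\xi+\frac{3-\ep}{2(1+2\ep)}\Big]\Big\},
\end{equation}
where $L_0=\ln(s\alpha_0\beta_0/q^2)$ and
\begin{gather*}
\xi=\psi(1+2\ep)+\psi(1-\ep)-\psi(1+3\ep)-\psi(1-2\ep)
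=8\zeta_3\ep^2+O(\ep^3),\\
2\phi=1/\ep+\zeta_2\ep-7\zeta_3\ep^2+O(\ep^3).
\end{gather*}
The other two terms describe a real gluon and a real quark or antiquark, as
in the equation of Ref.~\cite{FS}. The gluon has the colour factor
$(N-T)/2$ and joins $A_\pm$ to $B_\mp$. The fermion has the factor
$P+\lambda$ and joins $A_\pm$ to $B_\pm$. We call their kinematical
coefficients $R_g$ and $R_q$. They do not depend on $N$, on $n_f$ or on the
order of the layers. The central part of the two-loop imaginary part is thus
\begin{equation}
2\pi w\Big\{A_2\Big[v+\frac{N-T}2R_g+(P+\lambda)R_q\Big]B_2
-\frac C4\Big[v+\frac N2R_g+\lambda R_q\Big]e_1\Big\}.
\label{central}
\end{equation}

The second term has positive signature and must reproduce the imaginary part
of Eq.~(\ref{pole}). The fragmentation contributions are the same on the two
sides of this relation, and what remains is
\begin{equation}
v+\frac N2R_g+\lambda R_q=\frac{\delta^{(2)}}{Cw}
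+Cw\Big[L_0+2\phi+\frac{3-\ep}{2(1+2\ep)}\Big].
\label{boot}
\end{equation}
The two-loop trajectory, Eq.~(4.12) of Ref.~\cite{BDFG}, reads in our
notation
\[
\frac{\delta^{(2)}}{Cw}=w\Big[b+\frac N2\zeta_2\ep
+\Big(4C-\frac92N\Big)\zeta_3\ep^2+O(\ep^3)\Big].
\]
Eq.~(\ref{boot}) holds for all $N$, so it determines both coefficients:
\begin{equation}
R_g=w\Big[(1-2r_1)L_0-\frac3{2\ep}+3\zeta_3\ep^2\Big],\qquad
R_q=w\big[(r_1-1)L_0-6\zeta_3\ep^2\big].
\end{equation}

We now add the first term of Eq.~(\ref{central}) to the corrections
(\ref{A2}) of both vertices. Relative to Eq.~(\ref{boot}), the coefficient
of $T/2$ is $f_1(\alpha_0)+f_1(\beta_0)-R_g$ and that of $P$ is
$f_2(\alpha_0)+f_2(\beta_0)+R_q$. The cut-offs cancel in both, as does the
term $1/\ep$ in the first. Through two loops, up to $O(\ep)$, we obtain
\begin{align}
\cA^-=2\pi iw\Big\{1&+2\delta_+^{(1)}+\delta^{(1)}L
+\frac{\delta^{(2)}}{\delta^{(1)}}
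+\frac w2T\big[(2r_1-1)L-\ep^2(4\zeta_3+\pi^2+3)\big]\nonumber\\
&+wP\big[(r_1-1)L-\ep^2(2\zeta_3+\pi^2-3)\big]\Big\}\frac{Ce_1+e_2}4 .
\label{neg}
\end{align}

The logarithmic terms agree with Eqs.~(3.9)--(3.11) of Ref.~\cite{BDFG} in
all three channels. For the triplet, that paper writes the non-logarithmic
two-loop imaginary part as $-\frac\pi2\bar g^4D_{20}^-$. With
$\bar g^4B_{21}^+=\delta^{(2)}+2\delta_+^{(1)}\delta^{(1)}$,
Eq.~(\ref{neg}) gives
\begin{equation}
D_{20}^-=-\Big(1+\frac1{C^2}\Big)B_{21}^+
-\frac4N\Big(C+\frac1C\Big)(2\zeta_3+\pi^2-3).
\label{D20}
\end{equation}
This reproduces all singular terms of Eq.~(4.14) of Ref.~\cite{BDFG} and all
its terms with $\zeta_3$ and $\pi^2$, which tests the dependence of $\Phi_2$
on $z$. The rational constants differ: the one printed there exceeds ours by
\begin{equation}
\frac{4N}{N^2-1}\Big[-N+\frac1N-\frac1{N^3}-3n_f+\frac{9n_f}{N^2}\Big].
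\label{diff}
\end{equation}

We have two reasons to prefer Eq.~(\ref{D20}). First, the $n_f$ part of
Eq.~(\ref{diff}) has the colour factor of a quark box attached to both
external gluons. This diagram has three fermions in the $t$-channel and is
power suppressed. Second, the amplitude of Ref.~\cite{AGOT} contains terms
$t^4\ln^2(-t/s)/(u^2s^2)$, in variables where the Regge limit is $u\to0$.
Their coefficients in the colour structures $1/N$, $1/N^3$ and $n_f$ are
$1$, $-1$ and $-3$, exactly as in Eq.~(\ref{diff}). These terms are
negligible in the real part. With the imaginary part of a box function,
$\ln^2\to\ln^2+2\pi i\ln$, they give a leading power term of the size
(\ref{diff}), which is easily lost in taking the limit. We have not
recalculated the full amplitude, so this explanation of the difference is
not a proof. It has no bearing on the following Subsections.

\subsection{Three-Reggeon cut}

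From Eq.~(\ref{Q}), $A_3=(\frac12c_1-\frac12c_2+\frac18c_3)\chi$, where we
use the tensors
\begin{gather*}
c_1=X^2t^a,\qquad c_2=Xt^aX,\qquad c_3=t^aX^2,\\
c_4=t^a\tr X^2,\qquad c_5=X\tr(t^aX),\qquad c_6=\tr(t^aX^2).
\end{gather*}
The vertex $B_3$ does not depend on the momenta. After the sum over the two
gluon contractions its colour factor is
\[
\tfrac12t^b\{t^c,t^d\}-\tfrac12(t^ct^bt^d+t^dt^bt^c)
+\tfrac18\{t^c,t^d\}t^b .
\]
It is symmetric in $c$ and $d$, so the order of the two gluon fields on the
other side is immaterial. The contractions $G_i$ of this factor with the
$c_i$ follow from $t^cMt^c=\frac12\tr M-\lambda M$:
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & e_1 & e_2 & e_3\\ \hline
G_1 & 5/32+\lambda^2/4 & N/16-\lambda/4 & -1/8\\
G_2 & 3/32+\lambda^2/4 & -N/16-\lambda/8 & 0\\
G_3 & (N^2+5)/32+\lambda^2/4 & 0 & 0\\
G_4 & 5N/16-\lambda/8 & 0 & 0\\
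G_5 & N/32+\lambda/8 & 0 & -N/8-\lambda/4\\
G_6 & N/32+\lambda/4 & -1/16 & N/8-\lambda/2
\end{array}
\end{equation}
Applying Eq.~(\ref{bub}) twice we get
\begin{equation}
\langle A_3B_3\rangle=-4\pi^2w^2r_1G,\qquad
G=\tfrac12G_1-\tfrac12G_2+\tfrac18G_3 .
\end{equation}

Let $l_1,l_2$ be the gluon momenta and $l_3$ the quark momentum, and put
$w_i=w(l_i)$, $w_{ij}=w(l_i+l_j)$. We expand Eqs.~(\ref{KQ}) and (\ref{O})
to second order, use the symmetry between $l_1$ and $l_2$, and omit $\chi$:
\begin{align}
(KA)_3={}&\tfrac N2(w_{12}c_1-w_1c_2)+\tfrac12(w_{12}-2w_1)(c_4-c_6)
+(w_{12}-\tfrac32w_1)c_5\nonumber\\
&+C(\tfrac12w_3c_1-\tfrac12w_{13}c_2+\tfrac18wc_3)
+\tfrac14(w_3-2w_{13}+w)c_4+\tfrac12(w_3-w_{13})c_5 .
\end{align}
The first line comes from $w_y$ and the second from $w_x$. In the same way
Eq.~(\ref{Kchi}) becomes $(K\chi)_3=(\mu X^2+\nu\tr X^2)\chi$, with
\begin{align}
\mu&=\tfrac N{16}(2w_1-2w_{12}-w_{13}+w)
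-\tfrac\lambda8(w_3-2w_{13}+w),\nonumber\\
\nu&=\tfrac18(w_1-w_{12}+w_3-3w_{13}+2w).
\end{align}
By the symmetry between the two sides, the last term of Eq.~(\ref{rule}) is
the contraction of $\mu c_3+\nu c_4$ with $B_3$.

All integrals are again of the type (\ref{bub}). Apart from the common
factor $-4\pi^2w^3$, they amount to the substitutions
\begin{equation}
w_1\to\tfrac12r_1r_2,\quad w_3\to r_1r_2,\quad w_{12}\to\tfrac23r_2,\quad
w_{13}\to r_2,\quad w\to r_1 .
\label{subs}
\end{equation}
They turn $\mu$ and $\nu$ into
\[
\bar\mu=\tfrac C8(r_1r_2-2r_2+r_1)-\tfrac N{48}r_2,\qquad
\bar\nu=\tfrac3{16}r_1r_2-\tfrac{11}{24}r_2+\tfrac14r_1 .
\]
The coefficient of $L$ in Eq.~(\ref{rule}) is therefore $-4\pi^2w^3H$, where
\begin{align}
H={}&r_2\Big(\frac N3+\frac{Cr_1}2\Big)G_1
-r_2\Big(\frac{Nr_1}4+\frac C2\Big)G_2
+\Big(\frac{Cr_1}8+\bar\mu\Big)G_3\nonumber\\
&+\Big(\frac{r_1}2-\frac{5r_2}8-\frac{r_1r_2}{16}\Big)G_4
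+r_2\Big(\frac16-\frac{r_1}4\Big)G_5
+r_2\Big(\frac{r_1}2-\frac13\Big)G_6 .
\end{align}

For a photon $A=V\theta_-=e^{X/2}\chi$. Only the last term of
Eq.~(\ref{Kf}) contributes, and
\[
A_3=\tfrac18X^2,\qquad
(KA)_3=\big[\tfrac18Cw-\tfrac\lambda2(w_3-w_{13})\big]X^2
+\tfrac14(w_3-2w_{13}+w)\tr X^2 .
\]
With photons on both sides, $G$ and $H$ are replaced by
\begin{align*}
G_\gamma&=\frac{C(C-\lambda)}{64},\\
H_\gamma&=\frac{C(C-\lambda)}8
\Big[\frac{Cr_1}8-\frac{\lambda r_2(r_1-1)}2+\bar\mu\Big]
+\frac C8\Big[\frac{r_1r_2-2r_2+r_1}4+\bar\nu\Big].
\end{align*}
As explained after Eq.~(\ref{rule}), we subtract $G_\gamma e_1$ from $G$ and
$H_\gamma e_1$ from $H$. The result is
$\cA^+=\cA^{\rm pole}+\cA^{\rm cut}$, with
\begin{align}
\cA^{\rm cut}={}&-\frac{\pi^2w^2r_1}4\big[e_1+(N-\lambda)e_2-e_3\big]
\nonumber\\
&-\pi^2w^3L\,\Big\{(r_1-r_2)\frac{5N^2-1}{8N}\,e_1
+r_2\frac{(N^2-1)\big[6r_1(N^2-1)+7N^2+3\big]}{48N^2}\,e_2\nonumber\\
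&\hspace{2.2cm}+r_2\frac{3r_1(N^2-1)-5N^2+3}{12N}\,e_3\Big\}.
\label{cut}
\end{align}
This expression is exact in $\ep$ and in $N$. The planar terms $N^2e_1$ and
$N^3e_1$ have cancelled.

The cut puts the positive signature into the channels $\bar6$ and $15$,
where there is no pole. It also breaks factorization in the triplet. At two
loops it equals, relative to the Born amplitude, $-\pi^2w^2r_1(1+N/C)/4$ for
two gluons, $-\pi^2w^2r_1/8$ for a gluon and a photon (the colour factor is
$G_3/8-G_\gamma e_1$), and zero for two photons. No choice of vertices can
absorb all three.

Eq.~(\ref{cut}) can be checked against infrared factorization. According to
Ref.~\cite{DDGMW}, the leading non-factorizing singularities are generated
by $\exp\{w[(T+C)L+2\pi i\cD]\}e_1$. Here $4\cD$ is the difference of the
$s$-channel and $u$-channel Casimir operators, and $\cD=C/4$ for photons.
For gluons
\begin{gather*}
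\cD e_1=\frac{Ce_1+e_2}4,\quad
\cD e_2=\frac{C+N}4e_2+\frac{e_1-e_3}2,\quad
\cD e_3=\frac{e_2}8-\frac{N+2\lambda}8e_3,\\
Te_1=0,\qquad Te_2=Ne_2-2e_1+2e_3,\qquad Te_3=Ne_3+\tfrac12e_2 .
\end{gather*}
The terms of second order in $\cD$, with the photon ones subtracted, are
\[
-2\pi^2w^2(1+CwL)\Big(\cD^2-\frac{C^2}{16}\Big)e_1
-\frac{2\pi^2}3w^3L\,(T\cD^2+\cD T\cD)e_1 .
\]
This equals Eq.~(\ref{cut}) at $r_1=r_2=1$ in each of the three colour
components.

\subsection{Gluon-Quark-Reggeized quark vertex at two loops}

The interference of the two-loop and Born amplitudes~\cite{AGOT}, summed
over colours and polarizations, selects the triplet and the helicity
conserving part of both vertices. Its real non-logarithmic term of positive
signature, normalized to the Born term, is given in Eq.~(4.7) of
Ref.~\cite{BDFG}:
\begin{equation}
\bar g^4B_{20}^+=2\big(\delta_+^{(1)}\big)^2+\bar g^4\Big\{E
-\frac{\pi^2}{\ep^2}\Big[\frac NC+(N-C)^2\Big]\Big\}+O(\ep),
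\label{B20}
\end{equation}
where
\begin{align}
E={}&\frac{(N+C)(11N-2n_f)}{6\ep^3}\nonumber\\
&+N^2\Big[\Big(\frac{\pi^2}6-\frac{67}{18}\Big)\frac1{\ep^2}
+\Big(\frac{193}{27}-\frac{11\pi^2}{18}-\zeta_3\Big)\frac1\ep
-\frac{1736}{81}+\frac{67\pi^2}{54}+4\zeta_3+\frac{\pi^4}{12}\Big]\nonumber\\
&+NC\Big[\Big(\frac{\pi^2}6-\frac{83}9\Big)\frac1{\ep^2}
+\Big(\frac{3733}{108}-\frac{55\pi^2}{18}-13\zeta_3\Big)\frac1\ep\nonumber\\
&\hspace{1.6cm}-\frac{71929}{648}+\frac{353\pi^2}{54}+\frac{242}3\zeta_3
+\frac{7\pi^4}{60}\Big]\nonumber\\
&+C^2\Big[\Big(\frac34-\pi^2+12\zeta_3\Big)\frac1\ep
-\frac98+2\pi^2-42\zeta_3-\frac{28\pi^4}{45}\Big]\nonumber\\
&+Nn_f\Big[\frac5{9\ep^2}+\Big(\frac{\pi^2}9-\frac{19}{27}\Big)\frac1\ep
+\frac{173}{81}-\frac{5\pi^2}{27}-4\zeta_3\Big]\nonumber\\
&+Cn_f\Big[\frac{14}{9\ep^2}
+\Big(\frac{5\pi^2}9-\frac{317}{54}\Big)\frac1\ep
+\frac{5993}{324}-\frac{25\pi^2}{27}-\frac83\zeta_3\Big].
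\label{E}
\end{align}

The pole (\ref{pole}) and the cut (\ref{cut}) contribute to the same
quantity
\[
2\delta_+^{(2)}+\big(\delta_+^{(1)}\big)^2
-\bar g^4\frac{\pi^2C^2}{\ep^2}
\qquad\mbox{and}\qquad
-\bar g^4\frac{\pi^2}{\ep^2}\Big(1+\frac NC\Big)+O(\ep),
\]
respectively. Since $(N-C)^2=C^2+1$, the terms with $\pi^2/\ep^2$ written
here sum exactly to the square bracket of Eq.~(\ref{B20}). In particular,
the term $N/C$, which is not a polynomial in the Casimir invariants, is the
three-Reggeon cut. For the vertex we are left with
\begin{equation}
\delta_+^{(2)}=\frac12\big(\delta_+^{(1)}\big)^2+\frac12\,\bar g^4E+O(\ep),
\label{two}
\end{equation}
where $\delta_+^{(1)}$ and $E$ are given by Eqs.~(\ref{one}) and (\ref{E}).
The singular terms of $\ln(1+\delta_+)$ are precisely those which the cusp
and collinear anomalous dimensions~\cite{BN} require for one quark and one
gluon. Nothing in them refers to the other side of the process.

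\section{Discussion}

The one-loop gluon-quark vertex of Ref.~\cite{FF} has been extended in the
number of Reggeons and in the number of loops. Eq.~(\ref{main}) gives the
one-loop coupling to the Reggeized quark and to any number of Reggeized
gluons. Its two-Reggeon term leads to the two-loop amplitude of negative
signature (\ref{neg}). Its dependence on the cut-off leads to the
three-Reggeon cut (\ref{cut}), whose subtraction gives the two-loop vertex
(\ref{two}). Both NNLLA terms found in Ref.~\cite{BDFG} thus receive a
Reggeon description, apart from the rational difference (\ref{diff}).

The vertices (\ref{main}) and the cut (\ref{cut}) were calculated directly.
The two-loop vertex was not: the coefficients in Eq.~(\ref{E}) are taken
from Refs.~\cite{AGOT,BDFG}, and what is new is the calculation of the part
of the amplitude which does not belong to the vertex. As for the Reggeized
gluon, the vertex depends on a convention for the separation of the pole,
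which is stated after Eq.~(\ref{rule}). The interference with the Born
amplitude does not determine the helicity non-conserving two-loop vertex,
and we have not obtained it.

At three loops, the only unknown in the helicity conserving NNLLA amplitude
of positive signature is now the quark trajectory. It can be extracted by
subtracting Eq.~(\ref{cut}) from the Regge limit of the amplitudes of
Ref.~\cite{CCGMT} and using the vertex (\ref{two}), taken to higher orders
in $\ep$. In the channels $\bar6$ and $15$ there is no pole, and
Eq.~(\ref{cut}) predicts the single logarithm of these amplitudes, including
its finite part, with no free constant.

\begin{thebibliography}{99}
\bibitem{FS} V.S. Fadin and V.E. Sherman, Pis'ma Zh. Eksp. Teor. Fiz. 23
(1976) 599; Zh. Eksp. Teor. Fiz. 72 (1977) 1640.
\bibitem{BF} A.V. Bogdan and V.S. Fadin, Nucl. Phys. B740 (2006) 36.
\bibitem{FF} V.S. Fadin and R. Fiore, Phys. Rev. D64 (2001) 114012,
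hep-ph/0107010.
\bibitem{KLPV} M.I. Kotsky, L.N. Lipatov, A. Principe and M.I. Vyazovsky,
Nucl. Phys. B648 (2003) 277, hep-ph/0207169.
\bibitem{NS} M. Nefedov and V. Saleev, arXiv:1709.06246.
\bibitem{BDFG} A.V. Bogdan, V. Del Duca, V.S. Fadin and E.W.N. Glover,
JHEP 03 (2002) 032. Equations are quoted from hep-ph/0201240.
\bibitem{AGOT} C. Anastasiou, E.W.N. Glover, C. Oleari and
M.E. Tejeda-Yeomans, Nucl. Phys. B605 (2001) 486, hep-ph/0101304.
\bibitem{DG} V. Del Duca and E.W.N. Glover, JHEP 10 (2001) 035.
\bibitem{DDGMW} V. Del Duca, C. Duhr, E. Gardi, L. Magnea and C.D. White,
JHEP 12 (2011) 021, arXiv:1109.3581.
\bibitem{FL} V.S. Fadin and L.N. Lipatov, Eur. Phys. J. C78 (2018) 439,
arXiv:1712.09805.
\bibitem{B} I. Balitsky, Nucl. Phys. B463 (1996) 99.
\bibitem{CH} S. Caron-Huot, JHEP 05 (2015) 093, arXiv:1309.6521.
\bibitem{CGV} S. Caron-Huot, E. Gardi and L. Vernazza, JHEP 06 (2017) 016,
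arXiv:1701.05241.
\bibitem{FGMMV} G. Falcioni, E. Gardi, N. Maher, C. Milloy and L. Vernazza,
Phys. Rev. Lett. 128 (2022) 132001.
\bibitem{ABFF} T. Altinoluk, G. Beuf, J. Favrel and M. Fucilla,
arXiv:2606.25685; arXiv:2609.06833.
\bibitem{LB} G.P. Lepage and S.J. Brodsky, Phys. Rev. D22 (1980) 2157.
\bibitem{FFQ} V.S. Fadin, R. Fiore and A. Quartarolo, Phys. Rev. D53 (1996)
2729.
\bibitem{BN} T. Becher and M. Neubert, JHEP 06 (2009) 081.
\bibitem{CCGMT} F. Caola, A. Chakraborty, G. Gambuti, A. von Manteuffel and
L. Tancredi, JHEP 12 (2022) 082, arXiv:2207.03503.
\end{thebibliography}

\end{document}
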